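# A short proof of the Harnack inequality and Hölder continuity for doubly singular equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Vespri and Vestberg that nonnegative weak solutions of supercritical doubly singular equations are Hölder continuous and satisfy a forward, backward and elliptic Harnack inequality. The central step is an alternative: in an intrinsic cylinder, a solution is either bounded above or bounded below. The proof uses no $L^1$ Harnack inequality, no selection of a near-maximum point, no chain of cylinders and no earlier regularity theorem. It also gives the Harnack inequality in a cylinder determined only by the value at the centre.

## 1. Results

Let $p>1$ and $\beta>0$, and assume throughout that
$$\kappa:=1-\beta(p-1)>0 .$$
A *solution* in an open subset of $\mathbb R^n\times\mathbb R$ is a function $0\le u\in L^1_{\rm loc}$ such that $w:=u^\beta$ and its spatial gradient are in $L^p_{\rm loc}$, and
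$$\partial_tu=\operatorname{div}A\ \text{ in distributions},\qquad A\cdot\nabla w\ge C_0|\nabla w|^p,\qquad |A|\le C_1|\nabla w|^{p-1}\tag{1}$$
for some measurable vector field $A$. The *data* are $n,p,\beta$ and the constants $C_0,C_1>0$. The *supercritical range* is
$$\kappa<p/n.\tag{2}$$

Vespri and Vestberg [VV] study equations modelled on $\partial_tu=\operatorname{div}(u^{m-1}|\nabla u|^{p-2}\nabla u)$, with $1<p<2$, $m>1$ and $m+p<3$. Their weak solutions satisfy (1) with $A=A(x,t,u,\nabla u^\beta)$, $\beta=1+\frac{m-1}{p-1}$ and $\kappa=3-m-p$. Condition (2) is their condition $m+p>3-p/n$.

**Theorem 1.** *Assume (2). There are $C,\theta,\Gamma,\sigma>0$, depending only on the data, such that the following hold.*

**(a)** *Every solution is locally bounded. If $p<2$, it has a representative that is locally Hölder continuous with exponent $\sigma$.*

**(b)** *Let $u$ be a continuous solution in $B_{16R}\times(-T,T)$ with $U:=u(0,0)>0$. If $T\ge R^p\sup_{B_{2R}}u(\cdot,0)^\kappa$, then*
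$$C^{-1}U\le u(x,t)\le CU\qquad\text{for }|x|<2R,\quad |t|\le\theta U^\kappa R^p .$$

**(c)** *The conclusion of (b) also holds if the condition on $T$ is replaced by $T\ge\Gamma U^\kappa R^p$.*

Parts (a) and (b) contain the main results of [VV]: Theorem 8.4 (Hölder continuity) and Theorem 9.5 (Harnack inequality). The latter assumes a domain containing $B_{34R}\times[-T,T]$ with $T\ge4R^p\sup_{B_{2R}}u(\cdot,0)^\kappa$. We neither use nor reprove the auxiliary results that [VV] obtains in wider parameter ranges.

The core of the paper is the following statement, which does not assume continuity.

**Theorem 2.** *Assume (2). There is $\Lambda\ge1$, depending only on the data, with the following property. Let $k,\rho>0$, and let $u$ be a solution in $B_{8\rho}(x_0)\times(-8k^\kappa\rho^p,8k^\kappa\rho^p)$. Then in $B_\rho(x_0)\times(-k^\kappa\rho^p,k^\kappa\rho^p)$,*
$$\text{either}\quad u\le\Lambda k\ \text{ a.e.}\qquad\text{or}\qquad u\ge k/\Lambda\ \text{ a.e.}$$

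### Previous work

For singular $p$-Laplace and porous medium equations with measurable coefficients, this Harnack inequality is due to DiBenedetto, Gianazza and Vespri [DGV]. A streamlined account is in [DMV]. Doubly nonlinear equations were treated in [FSV] and [VV].

The most general result I know is that of Bögelein, Duzaar, Gianazza, Liao and Scheven [BDGLS, Theorem 1.10]. It is (b) in the whole range (2), up to the numerical sizes of the cylinders. It rests on an $L^r$–$L^\infty$ estimate, an integral Harnack inequality and expansion of positivity. Their Theorem 1.11 gives (c) for the model equation, using a comparison principle.

The Hölder continuity proof in [VV] quotes the singular $p$-Laplace theory of [CD, D]. Ciani and Vespri [CV] give a shorter deduction, taking a De Giorgi lemma, the $L^1$ Harnack inequality and expansion of positivity as inputs. For bounded signed solutions and wider ranges, see [LS] and [CHKL].

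### What is new

The established scheme, as carried out in [VV], proves an $L^1$ Harnack inequality and an $L^r$–$L^\infty$ estimate. It then selects a near-maximum point and finds positivity in a ball of uncontrolled size around it. Finally, it spreads this positivity through a chain of cylinders while tracking the waiting times.

Here we work at one scale and ask whether the set $\{u(\cdot,t)>1\}$ is small at some time.

- If it is, $u$ is bounded above, both earlier and later (Proposition 7). This is the new step. It assumes no bound on any norm of $u$, which makes the selection and the chain unnecessary. Its proof uses one power of $u$ below $1$ and one above $1$ in place of the $L^1$ Harnack inequality.
- If it is not, $u$ is bounded below (Proposition 8). This is a known form of expansion of positivity. We prove it by a short version of the logarithmic argument of [CD], [D, Chapter IV] and [BDGLS], without an exponential change of variables.

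One energy inequality and one De Giorgi iteration serve both cases. The only outside tools are the Sobolev and Poincaré inequalities. To my knowledge, Theorem 2 and Theorem 1(c) are new under the general structure (1).

Several devices are classical: the iteration of [DG], the convexity argument of [AL], the power test functions and weighted Poincaré inequality of [M], the high powers of cutoffs of [HP], and bounded test functions of the kind used in [KM].

## 2. The energy inequality

Write
$$q=1/\beta,\qquad Q_\rho=B_\rho\times(-\rho,\rho),\qquad u_K=\min\{u,K\}.$$
Thus $u=w^q$ and $p-1=q(1-\kappa)$. Constants $c,C>0$ depend only on the data unless indicated otherwise. The rescaling
$$u\longmapsto k^{-1}u(x_0+Rx,\ t_0+k^\kappa R^pt)\tag{3}$$
preserves (1) with the same data.

Fix $\chi\in(1,\infty)$ with $1/\chi\ge1-p/n$. Sobolev's inequality states that $\|f\|_{p\chi}\le C\|\nabla f\|_p$ for $f\in W^{1,p}_0(B_8)$. When (2) holds, we choose $\chi$ so that also
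$$\chi(1-\kappa)>1.\tag{4}$$

Call a time *regular* if it is a Lebesgue point of $t\mapsto u(\cdot,t)\in L^1_{\rm loc}$ and $w(\cdot,t)\in W^{1,p}_{\rm loc}$. Almost every time is regular.

In this section, $u$ is a solution in a cylinder $B\times I$, and $t_1<t_2$ are regular times. The cutoff $\zeta(x,t)\ge0$ is Lipschitz and vanishes for $x$ outside a compact subset of $B$. Double integrals are over $B\times(t_1,t_2)$.

**Lemma 3.** *Let $\phi:[0,\infty)\to\mathbb R$ be bounded, Lipschitz, nondecreasing and piecewise $C^1$, with right derivative $\phi'>0$ wherever $\phi\neq0$. Put $\Psi=|\phi|^p/(\phi')^{p-1}$, with $\Psi=0$ where $\phi=0$. Let $H'(y)=\phi(y^\beta)$. Then*
$$\Big[\int H(u)\zeta^p\Big]_{t_1}^{t_2}+c\iint\phi'(w)|\nabla w|^p\zeta^p\le\iint\Big(C\,\Psi(w)|\nabla\zeta|^p+H(u)\,\partial_t\zeta^p\Big).\tag{5}$$

*Proof.* Let $A_h(t)=h^{-1}\int_{t-h}^tA$. By (1),
$$h^{-1}\big(u(t)-u(t-h)\big)=\operatorname{div}A_h .$$
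The left side is in $L^1_{\rm loc}$, and $A_h\in L^{p/(p-1)}_{\rm loc}$. By mollification, we may therefore test with any bounded, compactly supported function whose spatial gradient is in $L^p$.

Test with $\phi(w)\xi$, where $\xi\ge0$ is Lipschitz with compact support. Since $H$ is convex,
$$H(u(t))-H(u(t-h))\le\phi(w(t))\big(u(t)-u(t-h)\big).$$
Moving the difference quotient onto $\xi$ and letting $h\downarrow0$ gives
$$-\iint_{B\times I}H(u)\,\partial_t\xi+\iint_{B\times I}A\cdot\nabla(\phi(w)\xi)\le0 .$$
Let $\xi$ be $\zeta^p$ times a piecewise linear approximation of $1_{[t_1,t_2]}$, and pass to the limit. By (1),
$$A\cdot\nabla(\phi(w)\zeta^p)\ge C_0\phi'(w)|\nabla w|^p\zeta^p-pC_1\big(\phi'(w)|\nabla w|^p\zeta^p\big)^{\frac{p-1}p}\big(\Psi(w)|\nabla\zeta|^p\big)^{\frac1p}.$$
Young's inequality now gives (5). ∎

Put $G_K=|\nabla w|/w$ on $\{0<u<K\}$ and $G_K=0$ elsewhere. We use the convention $0^0=1$.

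**Lemma 4.** *For $\kappa\le a<1$ and $K>0$,*
$$-\Big[\int u_K^a\zeta^p\Big]_{t_1}^{t_2}+c\iint u_K^{a-\kappa}G_K^p\zeta^p\le\iint\Big(Cu_K^{a-\kappa}|\nabla\zeta|^p-u_K^a\,\partial_t\zeta^p\Big).\tag{6}$$
*For $a>1$ and locally bounded $u$,*
$$\Big[\int u^a\zeta^p\Big]_{t_1}^{t_2}\le\iint\Big(Cu^{a-\kappa}|\nabla\zeta|^p+u^a\,\partial_t\zeta^p\Big).\tag{7}$$
*The constants depend on $a$ but not on $K$.*

*Proof.* Apply Lemma 3 with $H(0)=0$ and, respectively,
$$\phi(w)=-(w+\varepsilon)^{q(a-1)}\min\{1,(K^\beta-w)_+/\varepsilon\},\qquad \phi(w)=(w+\varepsilon)^{q(a-1)} .$$
In the second case $w$ is bounded on the region of integration, so $\phi$ can be made bounded by changing it beyond the range of $w$.

In both cases $\phi'\ge q|a-1|\,|\phi|/(w+\varepsilon)$, and hence $\Psi\le C(w+\varepsilon)^{p-1}|\phi|$. Note also that $w^{p-1+q(a-1)}=u^{a-\kappa}$. As $\varepsilon\downarrow0$, $H(u)$ tends to $-u_K^a/a$ in the first case and to $u^a/a$ in the second. Use Fatou's lemma for the term containing $\nabla w$ and dominated convergence for the others. ∎

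## 3. One De Giorgi iteration

**Lemma 5.** *There is $\nu\in(0,1)$, depending only on the data, such that every solution in $Q_2$ satisfies the following.*

- $(+)$ *If (2) holds and $\iint_{Q_2}u\le\nu$, then $u\le2^q$ a.e. in $Q_1$.*
- $(-)$ *If $|\{u<1\}\cap Q_2|\le\nu$, then $u\ge2^{-q}$ a.e. in $Q_1$.*

*Proof.* Let $z=\pm(w-1)$ according to the case, and let $Z=1+z_+$. It suffices to prove $z\le1/2$ a.e. in $Q_1$.

Choose $\varepsilon\in(0,p-1)$ so that, with $\gamma=(p-1-\varepsilon)/p$,
$$Z^{\gamma p}\le Z^{(1+\varepsilon)(p-1)}\le CZ^q,\qquad Z^q\le CZ^{\gamma p\chi}.\tag{8}$$
In case $(+)$ any small $\varepsilon$ works, because $p-1<q<\chi(p-1)$ by (4). In case $(-)$ any $\varepsilon$ works, because $1\le Z\le2$.

For $j\ge0$ define
$$\rho_j=1+2^{-j},\qquad z_j=\tfrac12(1-2^{-j}),\qquad Y_j=\iint_{Q_{\rho_j}\cap\{z>z_j\}}Z^q .$$
In both cases $Y_0\le2^q\nu$. Fix $j$, put $\delta=z_{j+1}-z_j=2^{-j-2}$, and set
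$$f=(z-z_j)_+,\qquad\phi(w)=\pm\big(1-(1+f)^{-\varepsilon}\big),\qquad g=(1+f)^\gamma-1 .$$
Normalize $H$ in Lemma 3 to vanish where $f=0$, so that $H\ge0$.

Where $f>0$, we have $\phi'=\varepsilon(1+f)^{-1-\varepsilon}$ and $Z/2\le1+f\le Z$. Also $H(u)\le Z^q$, since $|\phi|\le1$. By (8),
$$|\nabla g|^p=c\,\phi'(w)|\nabla w|^p,\qquad H(u)+\Psi(w)+g^p\le CZ^q\,1_{\{z>z_j\}}.\tag{9}$$
Moreover, $|\phi|\ge c\delta$ once $f\ge\delta/2$. Hence, on $\{z>z_{j+1}\}$,
$$H(u)\ge c\delta\,\big|(1\pm z)^q-(1\pm(z_j+\delta/2))^q\big|\ge c\delta^2Z^q,\qquad g\ge c\delta Z^\gamma.\tag{10}$$

Take $0\le\zeta\le1$ compactly supported in $Q_{\rho_j}$, equal to $1$ on $Q_{\rho_{j+1}}$, and with Lipschitz constant at most $C2^j$. By (5) and (9),
$$\operatorname*{ess\,sup}_t\int H(u)\zeta^p+\iint|\nabla(g\zeta)|^p\le C2^{jp}Y_j .$$
For $|t|<\rho_{j+1}$, let $X(t)$ be the integral of $Z^q$ over $B_{\rho_{j+1}}\cap\{z(\cdot,t)>z_{j+1}\}$. By (10), (8) and Sobolev's inequality,
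$$X\le C4^j\int H(u)\zeta^p,\qquad X^{1/\chi}\le C2^{jp}\int|\nabla(g\zeta)|^p .$$
With $\vartheta=1-1/\chi>0$ and $b=4^{p+1}$, it follows that
$$Y_{j+1}=\int X^{\vartheta}X^{1/\chi}\,dt\le Cb^jY_j^{1+\vartheta}.$$
If $\nu$ is small enough that $CY_0^\vartheta\le b^{-1/\vartheta}$, induction gives $Y_j\le b^{-j/\vartheta}Y_0\to0$. ∎

**Corollary 6.** *Assume (2). If $u$ is a solution in $Q_2$ and $\iint_{Q_2}u\le L$, then $u\le C(L)$ a.e. in $Q_1$. In particular, by (3), all solutions are locally bounded.*

*Proof.* For $x_0\in B_1$ and large $k$, the function $k^{-1}u(x_0+k^{-\kappa/p}x,t)$ is a solution in $Q_2$. Its integral is at most $k^{n\kappa/p-1}L$. By (2), this is at most $\nu$ for some $k=k(L)$. Apply Lemma 5$(+)$ and let $x_0$ vary. ∎

## 4. A small superlevel set at one time gives an upper bound

**Proposition 7.** *Assume (2). There is $\alpha>0$, depending only on the data, with the following property. If $u$ is a solution in $Q_8$ and*
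$$|\{u(\cdot,t_0)>1\}\cap B_5|\le\alpha$$
*at one regular time $t_0\in(-2,2)$, then $u\le C$ a.e. in $Q_1$.*

The hypothesis controls only truncations of $u$. We remove the truncation by repeatedly doubling its height while stepping slightly back in time.

*Proof.* By (4), we can fix $r\in(\kappa,1)$ with $s:=\chi(r-\kappa)>1$.

**Step 1: two monotonicity formulas.** Let $\ell=s/\kappa$ and $3\le\rho\le5$, and take
$$\zeta^p=e^{\pm t}(\rho-|x|)_+^{\ell p}.$$
For $a\in\{r,s\}$ we have $|\nabla\zeta|^p\le C\zeta^{p(1-\kappa/a)}$ in $Q_8$. So for any $D>0$ and all $y\ge0$, Young's inequality gives
$$D\,y^{a-\kappa}|\nabla\zeta|^p\le CD\,(y^a\zeta^p)^{1-\kappa/a}\le y^a\zeta^p+C(D).\tag{11}$$

First take the factor $e^{-t}$, with $\rho=3$ and $a=s$. By Corollary 6 we may use (7). Since $\partial_t\zeta^p=-\zeta^p$, (11) gives
$$\Big[e^{-t}\int u^s(3-|x|)_+^{\ell p}\Big]_{t_1}^{t_2}\le C(t_2-t_1).\tag{12}$$

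Next take the factor $e^t$ and $a=r$. Apply Sobolev's inequality to $\max\{u_K,\varepsilon\}^{(r-\kappa)/p}\zeta$ and let $\varepsilon\downarrow0$. This gives
$$\Big(\int u_K^s\zeta^{p\chi}\Big)^{1/\chi}\le C\int u_K^{r-\kappa}\big(G_K^p\zeta^p+|\nabla\zeta|^p\big).$$
Combine this with (6) and (11), using $\partial_t\zeta^p=\zeta^p$. For a suitable $C_2$ depending only on the data, the nonnegative quantity
$$N_{K,\rho}(t)=e^t\int u_K^r(\rho-|x|)_+^{\ell p}\,dx+C_2(t+8)$$
then satisfies, for $0<d\le1$,
$$c\,d^{\ell p}\int_{t_1}^{t_2}\Big(\int_{B_{\rho-d}}u_K^s\Big)^{1/\chi}dt\le N_{K,\rho}(t_2)-N_{K,\rho}(t_1).\tag{13}$$
In particular, $N_{K,\rho}$ is nondecreasing on regular times.

**Step 2: removing the truncation.** With $K_0\ge1$ to be chosen, set
$$\alpha=K_0^{-r},\qquad K_j=2^jK_0,\qquad\rho_j=4+\frac1{j+1},\qquad d_j=\rho_j-\rho_{j+1}=\frac1{(j+1)(j+2)},$$
and write $N_j=N_{K_j,\rho_j}$. The hypothesis gives $\int_{B_5}u_{K_0}^r(\cdot,t_0)\le|B_5|+1$. Hence $N_0(t_0)\le L$, where $L$ depends only on the data and **not on $K_0$**.

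We construct regular times $t_{j+1}\in(t_j-d_j,t_j)$ such that $N_j(t_j)\le L+1$ for every $j$. Since $\sum d_j=1$, all these times exceed $-3$.

Suppose $t_j$ has been found. By (13),
$$\int_{-4}^{t_j}\Big(\int_{B_{\rho_j-d}}u_{K_j}^s\Big)^{1/\chi}dt\le Cd^{-\ell p}\qquad(0<d\le1).\tag{14}$$
Taking $d=d_j$, we find a regular $t_{j+1}\in(t_j-d_j,t_j)$ with
$$\int_{B_{\rho_{j+1}}}u_{K_j}^s(\cdot,t_{j+1})\le Cd_j^{-\chi(\ell p+1)}.$$
By considering $u\le K$ and $u>K$ separately, we see that
$$u_{2K}^r\le u_K^r+K^{r-s}u_K^s .$$
Together with $N_j(t_{j+1})\le N_j(t_j)$, this yields
$$N_{j+1}(t_{j+1})\le N_j(t_j)+CK_0^{r-s}\,2^{-j(s-r)}d_j^{-\chi(\ell p+1)}.$$
The increments are summable, because $1/d_j$ grows only polynomially. Fix $K_0$, depending only on the data, so that their sum over all $j\ge0$ is at most $1$. Then $N_{j+1}(t_{j+1})\le L+1$, which completes the construction.

**Step 3: going forward in time.** Take $d=1$ in (14) and let $j\to\infty$. By monotone convergence,
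$$\int_{-4}^{-3}\Big(\int_{B_3}u^s\Big)^{1/\chi}dt\le C .$$
So $\int_{B_3}u^s\le C$ at some regular time in $(-4,-3)$. By (12), $\int_{B_2}u^s\le C$ at every regular time in $(-2,2)$. Hence $\iint_{Q_2}u\le C$, and Corollary 6 applies. ∎

## 5. A large superlevel set at all times gives a lower bound

This section does not require (2).

**Proposition 8.** *For every $\alpha>0$ there is $\eta\in(0,1)$, depending only on $\alpha$ and the data, with the following property. If $u$ is a solution in $Q_8$ and*
$$|\{u(\cdot,t)>1\}\cap B_5|\ge\alpha\quad\text{for a.e. }t\in(-2,2),$$
*then $u\ge\eta$ a.e. in $Q_1$.*

*Proof.* Let $\zeta=\min\{1,(6-|x|)_+\}$. For $0<k\le1$ put
$$E_k(t)=\int\big(1-(u/k)^\kappa\big)_+\zeta^p\,dx .$$
This quantity is nondecreasing in $k$ and lies in $[0,|B_6|]$. Inequality (6) with $a=\kappa$ and $K=k$ gives, for some $C_3\ge1$,
$$k^\kappa\big(E_k(t_2)-E_k(t_1)\big)\le\int_{t_1}^{t_2}\Big(C_3-c\int G_k^p\zeta^p\Big)dt .$$

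For $\delta\in(0,1)$, let $F=\log\big(k/\max\{u_k,\delta k\}\big)$. This is a Lipschitz function of $w$, and $|\nabla F|\le qG_k$. It vanishes on $\{u>1\}$ and equals $|\log\delta|$ on $\{u\le\delta k\}$.

Poincaré's inequality for functions vanishing on a set of measure at least $\alpha$ gives, for a.e. $t\in(-2,2)$,
$$\int_{B_\rho}F^p\le C(\alpha)\int_{B_\rho}|\nabla F|^p\qquad(5\le\rho\le6).$$
The superlevel sets of $\zeta^p$ are such balls. Integrating over the levels, we obtain
$$|\log\delta|^pE_{\delta k}(t)\le\int F^p\zeta^p\le C(\alpha)\int G_k^p\zeta^p .$$
Let $\mu=\nu/12$. We can therefore fix $\delta$, depending only on $\alpha$ and the data, so that $\delta^\kappa\le1/3$ and
$$k^\kappa\big(E_k(t_2)-E_k(t_1)\big)\le C_3\int_{t_1}^{t_2}\Big(1-\frac2\mu E_{\delta k}(t)\Big)dt\tag{15}$$
for all $k\le1$ and all regular $t_1<t_2$ in $(-2,2)$.

Put $h=\mu(\delta k)^\kappa/C_3$. If $t$ and $t-h$ are regular times in $(-2,2)$, we claim that
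$$E_{\delta k}(t)\ge2\mu\quad\Longrightarrow\quad E_k(t-h)\ge E_{\delta k}(t)+\mu\delta^\kappa.\tag{16}$$
Indeed, (15) at level $\delta k$, with its negative term dropped, gives $E_{\delta k}\ge\mu$ a.e. on $(t-h,t)$. Then (15) at level $k$ gives
$$E_k(t-h)\ge E_k(t)+C_3hk^{-\kappa}\ge E_{\delta k}(t)+\mu\delta^\kappa .$$

Fix an integer $J\ge1$ with $J\mu\delta^\kappa>|B_6|$. If $|t|<3/2$ and $E_{\delta^J}(t)\ge2\mu$, apply (16) successively with $k=\delta^{J-1},\dots,\delta,1$. The total time shift is less than $\sum_{j\ge1}3^{-j}=1/2$, and for a.e. starting time all the times visited are regular. We reach a time at which $E_1>|B_6|$, which is impossible. Thus $E_{\delta^J}(t)<2\mu$ for a.e. $|t|<3/2$.

Now set $k=\delta^{J+1}$, so that $k^\kappa\le1/9$. On $\{u<k\}\cap B_2$ the integrand of $E_{\delta^J}$ is at least $2/3$. Hence
$$|\{u(\cdot,t)<k\}\cap B_2|\le3\mu=\nu/4\quad\text{for a.e. }|t|<3/2 .$$
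For every $|t_0|<1$, Lemma 5$(-)$ therefore applies to $k^{-1}u(x,t_0+k^\kappa t)$. This gives $u\ge2^{-q}k$ a.e. in $Q_1$. ∎

## 6. The alternative and the Harnack inequality

**Proof of Theorem 2.** By (3), we may assume $k=\rho=1$ and $x_0=0$. Take $\alpha$ from Proposition 7. If the hypothesis of Proposition 7 fails, that of Proposition 8 holds. ∎

Enlarge $\Lambda$ so that $\theta:=2^p(2\Lambda)^{-\kappa}\le1/8$. For continuous solutions, the alternative in Theorem 2 holds pointwise on the closed cylinder.

**Proof of Theorem 1(b).** Let $S=\sup_{B_{2R}}u(\cdot,0)\ge U$. We apply Theorem 2 twice, both times with $k^\kappa\rho^p=\theta S^\kappa R^p\le T/8$.

First take $x_0=0$, $\rho=2R$ and $k=S/(2\Lambda)$. The alternative $u\le S/2$ is false, so
$$u(x,t)\ge\frac S{2\Lambda^2}\qquad\text{for }|x|<2R,\quad|t|\le\theta S^\kappa R^p .$$
In particular, $S\le2\Lambda^2U$.

Next take any $x_0\in B_{2R}$ and $k=2\Lambda S$. The corresponding $\rho$ is at most $R$. The alternative $u\ge2S$ is false at $(x_0,0)$, so
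$$u(x_0,t)\le2\Lambda^2S\le4\Lambda^4U\qquad\text{for }|t|\le\theta S^\kappa R^p .$$
Since $S\ge U$, this proves (b) with $C=4\Lambda^4$. ∎

**Proof of Theorem 1(c).** Let $\Gamma=2^{p+3}(2\Lambda)^\kappa$. Apply Theorem 2 with $x_0=0$ and $\rho=2R$, first with $k=U/(2\Lambda)$ and then with $k=2\Lambda U$. Each time, the value $u(0,0)=U$ excludes one alternative. Thus $U/(2\Lambda^2)\le u\le2\Lambda^2U$ on the required cylinder. ∎

## 7. Hölder continuity

It remains to prove Theorem 1(a). Local boundedness is Corollary 6. Assume $p<2$, and write $\operatorname{osc}$ for essential oscillation. As in [VV] and [CV], we reduce to an equation of $p$-Laplace type where $u$ is comparable to a positive constant. Proposition 8 also covers that equation.

**Step 1: the case $\beta=1$, without assuming (2).** We show that there is $\sigma\in(0,1)$, depending only on the data, such that every solution $v$ in $Q_1$ with $\beta=1$ and $0\le v\le L$ satisfies
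$$\operatorname*{osc}_{Q_\rho}v\le C(L)\rho^\sigma\qquad(0<\rho\le1).\tag{17}$$

First let $v$ be a solution in $Q_8$ with $\operatorname{osc}_{Q_8}v\le\omega$, where $\omega\ge2$ is to be fixed. Subtracting a constant, we may assume $0\le v\le\omega$. Pick a regular time in $(-3,-2)$. Since $\omega-v$ is also a solution, we may assume that $v\ge\omega/2$ on at least half of $B_4$ at that time.

Apply (6) from that time, with $a=2-p$, $K=\omega$ and $\zeta=\min\{1,(5-|x|)_+\}$. For a.e. $t\in(-2,2)$,
$$\tfrac14|B_4|\,\omega^{2-p}-C\le\int v^{2-p}(\cdot,t)\,\zeta^p\le|B_5|+\omega^{2-p}\,|\{v(\cdot,t)>1\}\cap B_5| .$$
Fix $\omega$, depending only on the data, so large that the last measure must be at least $|B_4|/8$. Proposition 8 gives $v\ge\eta$ in $Q_1$. Thus
$$\operatorname*{osc}_{Q_8}v\le\omega\quad\Longrightarrow\quad\operatorname*{osc}_{Q_1}v\le\lambda\omega,\qquad\lambda=1-\eta/\omega\in(\tfrac12,1).$$

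Put $\tau=\lambda^{2-p}8^{-p}<1/8$. Apply this implication successively to the solutions $\lambda^{-j}v(8^{-j}x,\tau^jt)$. We obtain $\operatorname{osc}_{Q_{8\tau^j}}v\le\lambda^j\omega$ for all $j$. After an initial rescaling (3), with $k=L/\omega$ and $R=R(L)$ small, this proves (17) with $\sigma=\log\lambda/\log\tau$.

**Step 2: general $\beta$, assuming (2).** Suppose first that $u$ is a solution in $Q_8$ with $u\le1/(2\Lambda)$. We claim that
$$\operatorname*{osc}_{Q_\rho}u\le C\rho^\sigma\qquad(0<\rho\le1)\tag{18}$$
for some $\sigma\in(0,1)$ depending only on the data.

Let $M=\operatorname{ess\,sup}_{Q_\rho}u$ and $k=M/(2\Lambda)$. If $k^\kappa\le\rho$, then $M\le2\Lambda\rho^{1/\kappa}\le2\Lambda\rho$, and (18) holds.

Otherwise $Q_\rho\subset P:=B_1\times(-k^\kappa,k^\kappa)$. Apply Theorem 2 with radius $1$ at the two levels $k$ and $2\Lambda M$, both at most $1$. The alternatives $u\le M/2$ and $u\ge2M$ are false on $Q_\rho$. Therefore
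$$k/\Lambda\le u\le4\Lambda^3k\quad\text{a.e. in }P .$$

So $v(x,t)=k^{-1}u(x,k^\kappa t)$ is a solution in $Q_1$ with values in $[\Lambda^{-1},4\Lambda^3]$. By the chain rule, $v$ has a weak spatial gradient and $\nabla v^\beta=\beta v^{\beta-1}\nabla v$. Hence $v$ also satisfies (1) with $\beta$ replaced by $1$, and with structure constants depending only on the data. By (17),
$$\operatorname*{osc}_{Q_\rho}u\le k\operatorname*{osc}_{Q_{\rho/k^\kappa}}v\le Ck^{1-\kappa\sigma}\rho^\sigma\le C\rho^\sigma .$$
This proves (18).

Finally, let $u$ be any solution and fix a compact subset of its domain. By local boundedness, one choice of $k$ and $R$ in (3) gives the normalization above at every point $(x_0,t_0)$ of that set. Thus the oscillation of $u$ on $(x_0,t_0)+Q_\rho$ is $O(\rho^\sigma)$, locally uniformly in $(x_0,t_0)$. The averages of $u$ over these cylinders therefore converge locally uniformly, as $\rho\to0$, to a locally $\sigma$-Hölder function. By Lebesgue's differentiation theorem, this function equals $u$ almost everywhere. ∎
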